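# Instanton tunneling in a shaken one dimensional periodic potential at fixed perturbation strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cosine potential is shaken periodically with a small amplitude that does not depend on Planck's constant. For most frequencies we prove a semiclassical formula for the ground quasi-energy zone, including the prefactor. The zone is determined by complex instantons alone, although the classical system has a stochastic layer and nonlinear resonances. For harmonic shaking we find the instanton action through second order in closed form. The zone narrows exponentially below the frequency of the well and widens exponentially just above it.

## I. Introduction

In a static periodic potential the width of the lowest zone is given by an instanton, and this has long been a theorem [1]. A time-periodic perturbation destroys integrability, and several descriptions then compete. Kuvshinov, Kuzmin and Shulyakovsky [2] summed over Euclidean trajectories in the stochastic layer. They predicted widening by a factor whose logarithm is linear in the perturbation, and their approach was later applied to double wells [3]. The one-band approximation instead multiplies the width by a Bessel function [4]. First order complex-time theory [5] adds a form factor, known for the cosine potential from work on phase slips [6].

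None of these results controls the semiclassical limit at fixed perturbation. For that limit Wilkinson [7] proposed a formula based on intersections of complexified tori. Its applicability is disputed, since tori may end at natural boundaries [8], and resonances [9], states beyond the separatrix [10] or chaotic states [11] may dominate; see the review [12]. The rigorous KAM quasimodes of [13] have stretched exponential errors, which exceed the tunneling amplitude.

We prove a formula of Wilkinson's type for the Hamiltonian

$$H(t)=\tfrac12p^2+V(x+\alpha(t)),\qquad V=1-\cos x,\qquad \alpha=\epsilon a(\Omega t),\qquad p=-ih\partial_x. \tag{1}$$

Here $a$ is a real trigonometric polynomial, $T=2\pi/\Omega$, and $h=1/\omega_0$ in the notation of [2]. We write $H_0$ for $H$ at $\epsilon=0$. In the frame of the lattice the perturbation is a homogeneous force $\ddot\alpha$ of zero mean. Forces of nonzero mean, such as the kicks of [2], shift the Bloch angle and are not treated.

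For $\ddot\alpha=F\cos\Omega t$ the Melnikov function is proportional to $F\operatorname{sech}(\pi\Omega/2)\cos\Omega t$, so a stochastic layer is present. Nevertheless, for small fixed $F$ and $h\to0$ the zone width is

$$\Delta E\simeq16\sqrt{h/\pi}\;e^{-S_R/h}\,|J_0(S_I/h)|, \tag{2}$$

where $S_R\pm iS_I$ are the actions of two instantons. The precise statement closes Sec. IV. To our knowledge, no instanton formula for this zone has previously been proved at fixed drive.

## II. Analysis of perturbed instanton solutions

Fix $\kappa>0$, $\Lambda\ge20$, and a compact frequency interval $\mathcal O\subset(0,\infty)$ containing no integer and no number $2/m$ with $m$ an integer. Auxiliary constants are chosen in the order

$$r,\ I_1,\ \mu,\ r_1,\ r_2,\ \tau_0,\ \eta,\ \tau_1,\ \rho,\ \epsilon_0,\ h_0,$$

with $\tau_0,\tau_1,\rho$ large and the others small. We take $0\le\epsilon\le\epsilon_0$ and $h\le h_0$. Constants $C,c$ depend only on $a,\mathcal O,\kappa$. Terms $O(\epsilon)$ and $O(h)$ may depend on everything chosen before $\epsilon_0$.

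**The periodic orbit.** There is a unique small $T$-periodic trajectory $\xi(t)=O(\epsilon)$. It is elliptic, with frequency $\omega=1+O(\epsilon^2)$ analytic in $\Omega$. We assume

$$|k\omega+m\Omega|\ge\kappa k^{-2}\qquad(k\ge1,\ m\in\mathbb Z), \tag{3}$$

which removes a set of $\Omega$ of measure $O(\kappa)$.

Put $y=x-\xi$, $q=p-\dot\xi$ and $\psi=e^{i(\dot\xi y+\ell(t))/h}\tilde\psi$. For a suitable real periodic $\ell$ the Hamiltonian becomes $E_c+\tilde H$, where $E_c=O(\epsilon^2)$ is constant and

$$\tilde H=\tfrac12q^2+V(\xi+\alpha+y)-V(\xi+\alpha)-V'(\xi+\alpha)y. \tag{4}$$

We use the coordinates $z=(y-iq)/\sqrt2$ and $\zeta=(y+iq)/\sqrt2$.

**Invariant curves.** Reduce the quadratic part of $\tilde H$ to $\omega z\zeta$ by a periodic linear map, and then apply the convergent Birkhoff map of the pendulum. In the new variables $w,\tilde w$ the Hamiltonian is a function $\omega w\tilde w-(w\tilde w)^2/16+\dots$ of $w\tilde w$, plus an $O(\epsilon)$ term vanishing to third order at the origin.

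As in [14], treat a small action $I\ge0$ as a parameter and put $\iota=w\tilde w-I$. A function on a bidisc splits uniquely as $P=P^0+\iota P^1+\iota^2P^2$, where $P^0,P^1$ contain only the monomials $w^k$ and $\tilde w^k$. We label the latter by $-k$. The splitting is bounded in the weighted $\ell^1$ norm of Taylor–Fourier coefficients, to which we add the Lipschitz constant in $I$.

At step $j$ the Hamiltonian is $\omega_j\iota+\iota^2Q_j+P_j+\mathcal G_j$, up to a function of $t,I$, with $\mathcal G_0=0$. The derivative $\mathcal L$ along the flow of $\omega_j\iota$ multiplies the mode $(k,m)$ by $id$, where $d=k\omega_j+m\Omega$. Apply the time-one flow of $Y^0+\iota Y^1$, where

$$\mathcal LY^0=P_j^0,\qquad \mathcal LY^1=P_j^1+(2Q_j\{\iota,Y^0\})^0. \tag{5}$$

The terms are distributed as follows.

- The mode $(0,0)$ is omitted. In the second equation it is added to $\omega_j$.
- Modes with $|k|>L_j=4^jL_0$, together with second order terms, form $P_{j+1}$. First order terms divisible by $\iota^2$ go into $Q_{j+1}$.
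- For $0<|k|\le L_j$ we replace $1/d$ by $d/\max(d^2,\kappa^2k^{-20}/16)$. The unsolved part and the transformed $\mathcal G_j$ form $\mathcal G_{j+1}$.

Shrinking the domain by $c2^{-j}$, Cauchy's estimates give, for $\epsilon_j=\|P_j\|$,

$$\epsilon_{j+1}\le C^{j+1}\epsilon_j\big(\epsilon_j+e^{-c2^jL_0}\big).$$

For large $L_0$ it follows that $\epsilon_j=O(\epsilon)\exp(-(3/2)^j)$. The maps converge on a fixed bidisc for $|\operatorname{Im}\Omega t|\le3\rho$. They preserve reality and are Lipschitz in $I$. At $I=0$ all generators vanish to third order, so the origin stays fixed and the limit frequency satisfies $\omega(0)=\omega$. On $[0,r^2]$ the slope of $\omega(I)$ lies between $-1/4$ and $-1/16$.

Let $L=\ln^4(1/h)$, and suppose that

$$|k\omega(I)+m\Omega|\ge\tfrac12\kappa k^{-10}\qquad(1\le k\le L). \tag{6}$$

Then no divisor is modified while $L_j\le L$. Since $4\ln(3/2)>\ln4$, the limit remainder $\mathcal G$ is $O(h^\infty)$.

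For each $(k,m)$, cover the set where (6) fails by an interval of length $Ck^{-11}$. By (3) this set lies in $I\ge ck^{-3}$. We call the components of the union of these intervals *gaps*. There are $O(L^2)$ gaps, each of length at least $cL^{-11}$. Summing over the $O(k)$ relevant values of $m$ gives

$$|\text{gaps}\cap[0,I]|\le CI^3. \tag{7}$$

For every $I\le I_*=10^{-4}r^2$, the curve $w\tilde w=I$ is a graph $\zeta=S_z(z,t,I)$ over $\sqrt I/100\le|z|\le4r$, with $z/w=1+O(r)$. Take

$$S=\tfrac12z\zeta+\Xi+I\ln(w/\sqrt I),\qquad 2\,d\Xi=\zeta dz-z\,d\zeta-\tilde w\,dw+w\,d\tilde w,$$

with $\Xi$ imaginary at real points. On the real curve $\Gamma_I=\{|w|^2=I\}$, the function $\operatorname{Re}S-|z|^2/2$ vanishes together with its gradient. Differentiation gives

$$\partial_IS=\ln(z/\sqrt I)+O(r),\quad S|_{I=0}=O(r|z|^2),\quad |S_z|\le C|z|,\quad S_t=O(\epsilon). \tag{8}$$

Fixing the additive function of time in $\Xi$, we obtain

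$$-iS_t+\tilde H(z,S_z,t)=\mathcal E(I)+\mathcal G,\qquad \mathcal E(0)=0,\quad \tfrac12\le\mathcal E'\le2. \tag{9}$$

By Lipschitz continuity, $|\mathcal G|\le|R|$ in a gap $R$.

**Instantons.** The manifold $\tilde w=0$ at $I=0$ is exactly invariant. It is the graph $p=i\phi_x$, where $-\phi$ is the critical value in $z$ of

$$S(z,t,0)+z^2/2-\sqrt2zy+y^2/2+i\dot\xi y+i\ell.$$

Thus

$$i\phi_t-\tfrac12\phi_x^2+V(x+\alpha)=E_c,\qquad(-i\partial_t+\phi_x\partial_x)w=\omega w, \tag{10}$$

and $\operatorname{Re}\phi(\xi(t),t)=0$ for real $t$. At $\epsilon=0$ we have $\phi=\phi_0=4(1-\cos\frac x2)$ and $w=4\sqrt2\tan\frac x4$.

The drive is entire, so we may follow the flow for a fixed imaginary time. This continues $\phi$ and $w$ to a complex neighborhood of $[-4,4]$ for $|\operatorname{Im}\Omega t|\le\rho$, within $O(\epsilon)$ of their static values. No natural boundary is met on the way.

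Write $g^*(x,t)=\overline{g(\bar x,\bar t)}$ and

$$\Sigma(x,t)=\phi^*(x,t)+\phi(x-2\pi,t).$$

By (10), near $x=\pi$ the derivative $\Sigma_t$ is a nonzero multiple of $\Sigma_x$. A critical point of $\Sigma(\pi,t)$ therefore lies on a trajectory common to the manifolds of two neighboring wells. This trajectory is the perturbed instanton. Along it $\Sigma$ is constant, and this constant is its action.

**The action for a harmonic force.** Let $\ddot\alpha=F\cos\Omega t$ and $X=x+\alpha=4\arctan e^\tau$. Up to an imaginary function of time, which cancels in $\Sigma$,

$$\phi=i\dot\alpha X+\phi_0(X)+F\Phi_1+F^2\Phi_2+O(F^3),$$

$$(i\partial_t-\partial_\tau)\Phi_1=X\cos\Omega t,\qquad(i\partial_t-\partial_\tau)\Phi_2=\tfrac12\Phi_{1,X}^2+\text{const}.$$

To justify the remainder $\delta$, note that it satisfies

$$(-i\partial_t+\omega w\partial_w)\delta=O(\delta_x^2)+O(F^3)+\text{const}.$$

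Starting from $\delta=O(F)$, use (3) twice and then continue along the flow.

With sums over positive odd $n$, the solution regular at $X=0$ is

$$\Phi_1=-4\sum_n\frac{(-1)^{(n-1)/2}e^{n\tau}}{n}\,\frac{n\cos\Omega t-i\Omega\sin\Omega t}{n^2-\Omega^2}.$$

It is odd in $X$, while $\Phi_2$ is even. The partial fraction expansion of the secant gives

$$\Sigma(\pi,t)=8-\frac{2\pi iF\sin\Omega t}{\Omega\cos(\pi\Omega/2)}+O(F^2). \tag{11}$$

There are two critical points per period near the real axis. The symmetry $(x,t)\to(-x,t+T/2)$ makes their values complex conjugate. We call these values $S_R\pm iS_I$.

Their second order coefficient is $\sigma=2\operatorname{Re}\Phi_2$ at $X=\pi$, $\Omega t=\pi/2$. Along the characteristic through this point, $\Phi_{1,X}=-\frac i2P\cosh\tau$, where

$$P=2\sum_n(-1)^{(n-1)/2}\Big[\frac{e^{(n+\Omega)\tau}}{n+\Omega}-\frac{e^{(n-\Omega)\tau}}{n-\Omega}\Big],\qquad P'=\frac{2\sinh\Omega\tau}{\cosh\tau}.$$

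The periodic orbit is $X=F\cos\Omega t/(1-\Omega^2)+O(F^3)$. The normalization of $\operatorname{Re}\phi$ on it fixes the time average of $\operatorname{Re}\Phi_2$ at $X=0$ as $\frac14(1-\Omega^2)^{-2}$. Hence

$$\sigma=\frac1{2(1-\Omega^2)^2}+\frac18\,\mathrm{fp}\!\int_{-\infty}^0(1+\cosh2\tau)P^2d\tau. \tag{12}$$

Here fp means termwise integration of the exponential series, with the constant term omitted.

Integrate twice by parts, retaining the constant terms at $-\infty$, and use $\mathrm{fp}\int_{-\infty}^0\tanh\tau\sinh2\Omega\tau\,d\tau=-\pi/(2\sin\pi\Omega)$. This gives

$$\tfrac12\,\mathrm{fp}\!\int_{-\infty}^0P^2\cosh2\tau\,d\tau=-\frac1{1-\Omega^2}-\frac{2(1+\Omega^2)}{(1-\Omega^2)^2}+\frac{\pi\Omega}{(1-\Omega^2)\sin\pi\Omega}.$$

For $0<\Omega<1$, therefore,

$$\sigma=\frac18\int_{-\infty}^0P^2d\tau+\frac1{4(1-\Omega^2)}\Big[\frac{\pi\Omega}{\sin\pi\Omega}-\frac{1+\Omega^2}{1-\Omega^2}\Big]>0. \tag{13}$$

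Positivity follows from $|P|>2\Omega e^\tau/(1-\Omega^2)$ and $\pi\Omega/\sin\pi\Omega\ge1/(1-\Omega^2)$.

The function $P$ is even, and the Fourier transform of $P'$ is $\pi[\operatorname{sech}\frac\pi2(k+i\Omega)-\operatorname{sech}\frac\pi2(k-i\Omega)]$. Parseval's identity and the residues at $k=i(n\pm\Omega)$ evaluate the remaining integral. Since (12) is meromorphic in $\Omega$, we obtain for all admissible frequencies

$$S_R=8+\sigma F^2+O(F^3),\qquad S_I=\frac{2\pi F}{\Omega|\cos(\pi\Omega/2)|}+O(F^3), \tag{14}$$

$$\sigma=\sum_n\frac{n(n^2+3\Omega^2)}{(n^2-\Omega^2)^3}-\frac{1+\Omega^2}{4(1-\Omega^2)^2}+\frac{\pi\Omega}{\sin\pi\Omega}\Big[\frac1{4(1-\Omega^2)}-\sum_n\frac n{(n^2-\Omega^2)^2}\Big]. \tag{15}$$

## III. The estimate of the ground Floquet state

Let $K=-ih\partial_t+H(t)$ act on functions $\psi=\sum\psi_me^{im\Omega t}$ with $\psi(x+2\pi)=e^{i\theta}\psi(x)$. Norms are taken over one cell and averaged in time. Let $K_M$ be the compression of $K$ to $|m|\le M$, where $M\simeq\mu/h$ is even. The Fourier coefficients of $H-H_0$ are $O(\epsilon)e^{-2\rho|m|}$.

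For $E=E_c+h\omega/2+O(h^2)$, the substitution $\psi=w_x^{1/2}e^{-\phi/h}u$ turns $(K-E)\psi=0$ into

$$(-i\partial_t+\omega w\partial_w)u=h\mathcal Pu. \tag{16}$$

Here $\mathcal P$ is $\frac12\partial_x^2$ plus lower order terms with bounded holomorphic coefficients.

Put $b=\Lambda+20$. By (3) we can solve (16) in powers of $h$. Cutting off gives a unit vector $v_0$ and a real $E_0$ with $\|(K_M-E_0)v_0\|=O(h^{b+1})$.

By Agmon's estimate, eigenvectors of $K_M$ with eigenvalue below $1/10$ are exponentially small for $1\le|x|\le\pi$. These eigenvalues thus vary exponentially little with $\theta$. One ordered eigenvalue $E=E(\theta)$ consequently stays within $O(h^{b+1})$ of $E_0$. From now on $\psi$ is any unit eigenvector belonging to it, and $f=(K-E)\psi$.

**Exclusion of quantum resonances.** We compare velocities of eigenvalues, an idea also used in [15]. At $\theta=0$ the operator $K_M$ is affine in $\Omega$, with derivative $\mathsf m=hm$ of norm at most one. Only $O(h^{-2})$ of its eigenvalues $e_i$ come below $1/4$.

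The sum of the lowest $j$ eigenvalues is concave, with slope bounded by $j$. Away from crossings its second derivative is $-2\sum_{i\le j<l}|\mathsf m_{il}|^2/(e_l-e_i)$. We use Rellich's analytic eigenvectors, for which permanently degenerate pairs have $\mathsf m_{il}=0$. It follows that both $\int|\mathsf m_{il}|^2|e_i-e_l|^{-1}d\Omega$ and the total variation of $e_i'=\mathsf m_{ii}$ are $O(h^{-2})$.

For $g=e_i-e_l$, integration by parts then gives $\int_{|g|\le\delta}g'^2\,d\Omega\le C\delta h^{-2}$. Hence

$$\int_{\mathcal O}\sum_{i\ne l,\ |e_i-e_l|\le\delta}\big(|\mathsf m_{il}|^2+|\mathsf m_{ii}-\mathsf m_{ll}|^2\big)d\Omega\le C\delta h^{-6}.$$

Take $\delta=h^{\Lambda+11}$ and discard the frequencies where the integrand exceeds $h^4$. Their measure is at most $h^\Lambda$. For the other frequencies, $\mathsf m$ is a scalar up to $O(h^2)$ on each spectral window of length $\delta$ near zero. So every unit vector $v$ with $\|(K_M-E)v\|\le h^b$ satisfies

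$$\langle\mathsf m\rangle_v=\langle\mathsf m\rangle_{v_0}+O(h^2)=O(\epsilon^2+h). \tag{17}$$

Agmon's estimate transfers this statement to every $\theta$.

If such a $v$ is supported in $|x|\le1$, then also

$$\langle y^2+q^2\rangle_v=O(h). \tag{18}$$

Indeed, $H=H_{cl}(t)+\dot\xi q-\ddot\xi y+\tilde H$, where $H_{cl}$ is the energy on the periodic orbit. Let $k(t)=O(\epsilon)$ be the periodic solution of $\ddot k+V''(\xi+\alpha)k=2\ddot\xi$. The commutators of $K$ with functions of $t$, with $\dot\xi y$, and with $kq-\dot ky$ have negligible expectations. They give

$$\langle H\rangle=\overline{H_{cl}}+\langle\tilde H\rangle+O(\epsilon)\langle y^2\rangle+o(h).$$

Thus $\langle H\rangle-\overline{H_{cl}}$ is comparable to $\langle y^2+q^2\rangle$. By (17), $\langle H\rangle$ is the same for $v$ and $v_0$ up to $O(h^2)$, which proves (18).

**Test functions.** We test $\psi$ against superpositions of coherent states on the curves $\Gamma_I$, in the spirit of [16]. In the Bargmann transform

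$$\Psi(z,t)=(\pi h)^{-1/4}\int e^{-(z^2/2-\sqrt2zy+y^2/2)/h}\,\tilde\psi(y,t)\,dy$$

we have $\zeta=h\partial_z$, and $|\Psi|\le Ce^{|z|^2/2h}\|\psi(t)\|$ for real $t$. Let $\langle\varphi,\psi\rangle$ denote the time average of $\oint\varphi\Psi\,dz/(2\pi iz)$.

Put $I_n=hn$, $N=\lfloor I_*/h\rfloor$, $N_1=\lfloor I_1/h\rfloor$ and $n_0=h^{-1/20}$; the symbol $I_1$ always means the fixed constant. For $n\le N$ the function $e^{-S(z,t,I_n)/h}$ is single valued. Conjugated by it, the transpose of $K-E_c$ becomes

$$\mathcal E(I_n)+\mathcal G+h\Big[i\partial_t-\tilde H_\zeta\partial_z+\tfrac12+O(r)+\frac{\mathcal R_n}{n+1}\Big].$$

The operator $\mathcal R_n$ is uniformly bounded if the annulus is shrunk by a fixed factor. To see this, note that $e^{\pm iy}$ acts by a multiplication and a shift $z\to z\pm ih/\sqrt2$. Apply Taylor's formula, (8) and Cauchy's estimate on $|z|^2\ge cI_{n+1}$.

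Call $n$ *good* if $n\ge n_0$ and $I_n$ lies in no gap. For good $n$ the vector field above equals $i\partial_t-\omega(I_n)w\partial_w+O(h^\infty)$. By (6) we can solve the transport equations successively to any power of $1/n$, since modes with $|k|>L$ contribute $O(h^\infty)$. This gives an amplitude $a_n=1+O(r)$. For all other $n$ set $a_n=1$.

Define $\varphi_n=a_ne^{-S(z,t,I_n)/h}$ and, for a site $s=(n,m)$, $\varphi_s=\varphi_ne^{-im\Omega t}$. By (8),

$$\varphi_n/\varphi_{n+1}=(z/\varrho_n)(1+O(r)),\qquad \ln\varrho_n=\frac1{2h}\int_{hn}^{h(n+1)}\ln I\,dI. \tag{19}$$

This holds in the algebra norm

$$\Big\|\sum u_{km}z^ke^{im\Omega t}\Big\|_n=\sum|u_{km}|\max\{r^k,(\varrho_n/20)^k\}\,e^{\rho|m|}.$$

For real $t$, moving the contour to $\Gamma_{I_n}$ shows that $u\varphi_n$ defines a functional of norm at most $C\|u\|_n$. For $n=0$ use $|z|=\sqrt h$. Complex $t$ costs a factor $e^{O(\epsilon)/h}$, so

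$$|\langle u\varphi_s,\psi\rangle|\le Ce^{O(\epsilon)/h}\|u\|_n\sum_{m'}e^{-\rho|m-m'|}\|\psi_{m'}\|. \tag{20}$$

Set $e^{\gamma_j}=r/(3\sqrt{hj})$ and

$$\Delta(s,s')=\rho|m-m'|+2(n'-n)_++\sum_{n'<j\le n}\gamma_j.$$

As functionals, the test functions admit the expansion

$$u\varphi_s=\sum_{s'}\beta_{s'}\varphi_{s'},\qquad\sum_{s'}|\beta_{s'}|e^{\Delta(s,s')}\le2\|u\|_n. \tag{21}$$

The $\beta_{s'}$ are numbers, except at $n'=N$. There they are functions of $z$, and $|\beta_{s'}|$ means the norm.

To prove (21), split $u$ into zero, positive and negative powers of $z$. Use (19) to move the positive part to level $n-1$ and the negative part to level $n+1$. Their norms are multiplied by at most $\frac12e^{-\gamma_n}$ and $\frac12e^{-2}$ respectively. Repeat, stopping at level $N$. At level zero the positive part integrates to zero.

For $n<N$, the numbers $c_s=\langle\varphi_s,\psi\rangle$ therefore satisfy

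$$D_sc_s+\sum_{s'}R_{ss'}c_{s'}=h^{-1}\langle\varphi_s,f\rangle,\qquad\sum_{s'}|R_{ss'}|e^{\Delta(s,s')}\le\nu_n. \tag{22}$$

Here $|D_s-\mathcal E(I_n)/h-m\Omega|\le C$. We can take $\nu_n=h^{b+5}$ for good $n$, $\nu_n=C$ for $n<n_0$, and $\nu_n=C|R|/h$ in a gap $R$. At level $N$, $|c_s|$ means the supremum of $|\langle u\varphi_s,\psi\rangle|$ over $\|u(z)\|_N\le1$.

**Absence of excited quasimodes.** Let a row vector $\beta$ be supported on sites with $|m|\le3M/4$ and $n_0\le n<N$, all $n$ lying within one percent of each other. We claim that

$$\|\beta(D+R)\|_1\ge h^{b+4}\|\beta\|_1. \tag{23}$$

Let $v$ be the vector on the line that represents the functional $\sum\beta_s\varphi_s$. We first bound its norm from below. For $\frac1{10}\le\lambda=|z|/\sqrt{I_n}\le10$, (8) gives

$$1/\varphi_n=(z\sqrt{e/I_n})^ne^{O(rn)}.$$

Let $e_n$ be the part of this Laurent series with powers between $n/2$ and $3n/2$.

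On $\frac12\le\lambda\le2$ the polynomial $e_n$ approximates $1/\varphi_n$ with relative error $e^{-n/2}$. There $\operatorname{Re}S\le|z|^2/2$, by concavity of the difference along rays. Elsewhere a termwise estimate gives $|e_n|e^{-|z|^2/2h}\le e^{-cn(1+\lambda^2)}$. So the Bargmann norm of $e_n$ is at most $C\sqrt n$.

By (19), evaluated at $\lambda=10^{\pm1}$, the constant term of $\varphi_n/\varphi_{n'}$ is at most $8^{-|n-n'|}$. The matrix pairing $\varphi_n$ with $e_{n'}$ is thus diagonally dominant at each real time. Hence $\|v\|\ge h^3\|\beta\|_1$.

If (23) failed, we would have $\|(K-E)v\|\le Ch^{b+2}\|v\|$. Cutting $v$ to $|x|\le1$ and $|m|\le M$ makes an exponentially small error, so (18) would apply. But $v$ is a superposition of coherent states centered at $|z|^2\ge hn_0/2$, of total weight at most $Ch^{-3}\|v\|$. Its projection on oscillator levels below $n_0/10$ is $O(h^\infty)\|v\|$. This contradicts (18) and proves (23).

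**The weighted estimate.** We now treat resonant regions as blocks, as in localization theory [17]. A site is *regular* if $|D_s|\ge4\nu_n$ and *singular* otherwise. By (23), sites with good $n<N$ and $|m|\le3M/4$ are regular.

Put $\hat I_m=\mathcal E^{-1}(h|m|\Omega)$. A singular site over a gap $R$ has $m<0$ and $|\hat I_m-I_n|\le C|R|$. Dilate all gaps about their centers by a large fixed factor, and call the union $Z$. It still satisfies (7). For each component of $Z$, the sites with $m<0$ and with both $I_n$ and $\hat I_m$ in that component form a *block*. Its singular sites are at distance at least $h^{-1/2}$ from its complement.

Define $G(s)=g(n)+\Theta(|m|)$, with $g(0)=\Theta(0)=0$ and the following increments.

- The increment $g(n)-g(n-1)$ is $\gamma_n-1$ up to $N_1$ and $-1$ afterwards.
- The increment of $\Theta$ is $\rho-1$ up to $M/2$, then $1-\rho$ up to $3M/4$, and zero afterwards.
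- An increment is replaced by zero if $I_n$, respectively $\hat I_m$, lies in $Z$.

Then $G$ is constant on each block, and

$$G(s)-G(s')+|n-n'|+|m-m'|\le\Delta(s,s'). \tag{24}$$

For small $I_1$ we have $g\le I_*/h$ and $g(N)\le-I_*/2h$. Also $\Theta\ge\rho|m|/2$ for $|m|\le M/2$. With $\Theta_*=\Theta(M/2)$, we have $\Theta\le\Theta_*-\rho M/16$ for $|m|\ge5M/8$. Put

$$\mathcal M=\sup_se^{G(s)}|c_s|,\qquad\mathcal N=\max_me^{\Theta(|m|)}\|\psi_m\|.$$

The parts of $\psi$ with $m>M/2$ and with $m<-M/2$ each solve the equation $(K_M-E)v=0$ with error at most $Ce^{-\Theta_*}\mathcal N$. Each violates the conclusion of (17). Hence

$$\|\psi_m\|+e^{\rho(|m|-M)}\|f_m\|\le Ch^{-b}e^{-\Theta_*}\mathcal N\qquad(|m|>M/2). \tag{25}$$

Since $f_m=0$ for $|m|\le M$, (20) gives $e^{G}|\langle\varphi_s,f\rangle|\le e^{-1/h}\mathcal N$ for $|m|\le3M/4$.

We bound $e^{G(s)}|c_s|$ in four cases.

1. If $n=N$ or $|m|\ge5M/8$, then (20) and (25) give the bound $e^{-2I_*/5h}\mathcal N$.

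2. A singular site with $n<n_0$ has $|m|\le Cn_0$ and $|c_s|\le C$. The bound is $e^{h^{-1/10}}$.

3. At a remaining regular site, (22) and (24) give $\frac14\mathcal M+e^{-1/2h}\mathcal N$.

4. A remaining singular site lies in a block $B$ to which (23) applies. We show that the bound of case 3 holds here too.

Let $\beta$ be supported in $B$, with $\beta(D+R)$ vanishing at the regular sites of $B$. Let $\ln W_s$ be the distance from $s$ to the singular sites of $B$, plus $G|_B-G(s)$. Put $\mathcal X=\sum|\beta_s|\nu_nW_s$.

By (24), $\sum_s|(\beta R)_s|W_s\le\mathcal X$. The regular sites thus contribute at most $\mathcal X/4$ to $\mathcal X$, so $\mathcal X\le Ch^{-1}\|\beta\|_1$. Therefore

$$\sum_{s\notin B}|(\beta R)_s|e^{G|_B-G(s)}=O(h^\infty)\|\beta\|_1.$$

The same argument works with $G=0$. Together with (23), it shows that the restriction of $D+R$ to $B$ is invertible. It also shows that the row of the inverse belonging to a singular site has norm at most $2h^{-b-4}$. Multiplying (22) by that row settles case 4.

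The four cases give

$$\mathcal M\le e^{h^{-1/10}}+e^{-I_*/3h}\mathcal N. \tag{26}$$

For the converse, take the $m$ at which $\mathcal N$ is attained. Then $\|(H_0+hm\Omega-E)\psi_m\|=O(\epsilon)\|\psi_m\|$, so $\psi_m$ has mean energy $O(\mu)$. Since $\mu\ll I_1$, its projection on the static oscillator levels $n\le N_1$ has norm at least $\|\psi_m\|/2$.

By Cauchy's formula, its coefficient on level $n$ is $\langle u\varphi_{(N_1,m)},\psi\rangle$, where

$$u=\sqrt{h^nn!}\;z\,(z+O(\epsilon))^{-n-1}e^{O(\epsilon)/h}/\varphi_{N_1}.$$

By (8), $h\ln\|u\|_{N_1}\le Cr^3+CI_1\ln(1/I_1)<I_*/5$. Thus (21) gives $\mathcal N\le e^{I_*/4h}\mathcal M$. Combining this with (25) and (26),

$$\mathcal M\le2e^{h^{-1/10}},\qquad\|\psi_m\|+\|f_m\|\le e^{1/h-\rho|m|/4}.$$

Interpolating with $\|\psi_m\|\le1$ and taking $\rho$ large, we obtain

$$\|\psi(t)\|\le e^{\eta/h},\qquad\|f(t)\|\le e^{-2\Lambda/h}\qquad(|\operatorname{Im}t|\le3\tau_1). \tag{27}$$

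The $\psi_m$ solve a system of differential equations with entire coefficients. By Gronwall's inequality in the weighted norm, continuation to $|\operatorname{Im}x|\le2$ costs only $e^{C/h}$. So the bound on $f$ also holds pointwise in that strip.

Finally, let $U_{nm}$ be the Taylor–Fourier coefficients of $\varphi_0\Psi$. For $n\le N_1$ and $|m|\le M/2$, (19), (21) and (7) give

$$|U_{nm}|\le2e^{-G(n,m)}\mathcal M\prod_{j<n}\frac{1+O(r)}{\varrho_j}\le2(C/r)^ne^{-\rho|m|/2}\mathcal M.$$

For the other indices Cauchy's estimate gives $|U_{nm}|\le r^{-n}e^{2/h-\rho|m|/4}$. There $2/h\le2n/I_1+\rho|m|/8$. Summing, we find an $r_1$, independent of $\eta,\tau_1,\rho$, such that

$$|\Psi(z,t)|\le Ce^{h^{-1/10}}\big|e^{S(z,t,0)/h}\big|\qquad(|z|\le r_1,\ |\operatorname{Im}t|\le3\tau_1). \tag{28}$$

## IV. The calculation of the amplitude and the width of the ground zone

**Rough bounds.** Along a vertical line in the $t$ plane, the Schrödinger equation is a heat equation. For $1\le s\le\tau_1$ and $|x'|\le2$, the Feynman–Kac formula gives

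$$|\psi(x+ix',t)|\le e^{(Cx'^2+\eta)/h}\big(e^{-sH_0/h}|\psi(\cdot,t+is)|\big)(x)+e^{-\Lambda/h}. \tag{29}$$

To include $x'$, switch on the imaginary shift linearly during the last unit of time. The resulting first order term is removed by a phase factor, and the real part of the potential drops by at most $Cx'^2$. The same estimate holds for any bounded solution of the heat equation.

Let $d(x)$ be the distance to the nearest well in the metric $\sqrt{2V}\,|dx|$, and extend $\phi_0$ as the distance to zero. A long path of bounded action must pass near some well. Schilder's large deviation bound therefore gives, for $\tau_1/2\le s\le\tau_1$,

$$e^{-sH_0/h}1\le e^{(\eta-d)/h},\qquad e^{-sH_0/h}\mathbf 1_{|x|\le\pi+0.1}\le e^{(\eta-\min\{\phi_0,\,3.8+d\})/h}. \tag{30}$$

In particular, $|\psi(x+ix',t)|\le e^{(C\eta+Cx'^2-d(x))/h}$ for $|\operatorname{Im}t|\le2\tau_1$.

**The state near the well.** The function $e^{z^2/2h}\Psi$ is a two-sided Laplace transform. Invert it along the vertical line through the saddle point that defines $\phi$. For $|z|\le r_1$ use (28). On the rest of the line, a shift of the $y$ contour and the rough bound give

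$$|e^{z^2/2h}\Psi|\le\exp\big[(C\eta+(\operatorname{Re}z)^2-cr_1|\operatorname{Im}z|)/h\big].$$

This part is negligible for $|x|\le4r_2\ll r_1$. Thus $u=w_x^{-1/2}e^{\phi/h}\psi$ is bounded there by $e^{2h^{-1/10}}$.

Let $\bar u$ be the time average of $u$ at $w=0$. By (3) and (16), on a domain smaller by $\delta$,

$$\|u-\bar u\|\le O(h\delta^{-6})\|u\|+O(h^\infty).$$

Apply this $h^{-1/8}$ times, with $\delta$ of order $h^{1/8}$. The total gain $e^{-h^{-1/8}}$ beats the initial bound. One further step with fixed $\delta$ gives $u=\bar u(1+O(h))+O(h^\infty)$.

Because $w,\tilde w$ are canonical, $\operatorname{Re}\phi_{xx}=|w_x|^2/2$ on the periodic orbit. Normalization, with a choice of phase, then gives

$$\psi=(2\pi h)^{-1/4}w_x^{1/2}e^{-\phi/h}(1+O(h))\qquad(|x|\le r_2,\ |\operatorname{Im}t|\le\tau_1). \tag{31}$$

**Continuation to the top of the barrier.** Choose a smooth $\Pi\ge0$, supported in $|x|\le\pi+0.1$, whose $2\pi$ translates sum to one. For $|\operatorname{Im}t|\le1$, let $\chi(t)$ be the result of evolving $\Pi\psi(t+i\tau_1)$ down to time $t$ by the equation $(K-E)\chi=0$. It is holomorphic and periodic in $t$, and

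$$\psi=\sum_je^{ij\theta}\chi(x-2\pi j)+O(e^{-\Lambda/h}).$$

Consider this evolution at the times $t+is$ with $0\le s\le\tau_0$, and put $u=w_x^{-1/2}e^{\phi/h}\chi$. By (29) and (30), $|u|\le e^{C\eta/h}$ for $|\operatorname{Re}x|\le\pi+0.6$ and $|\operatorname{Im}x|\le\sqrt\eta$. Near zero $\chi=\psi+O(e^{-3/h})$, so (31) applies to $\chi$.

Following Doss [18], represent the solution of (16) by the complex diffusion

$$dX=(-\phi_x(X,t+is)+O(h))\,ds+\sqrt h\,d\mathcal W,\qquad X(0)=x,$$

where $\mathcal W$ is real Brownian motion. Let $|\operatorname{Re}x|\le\pi+0.1$ and $|\operatorname{Im}x|\le\eta$.

Choose $\tau_0$ so that the static noiseless path ends in $|X|\le r_2/4$. Stop the diffusion at $\tau_0$, or earlier if it departs from that path by $r_2/4$. The noise is real, so $\operatorname{Im}X$ remains $O(\eta)$. Early stopping has probability at most $e^{-c_1/h}$, where $c_1>0$ depends only on $r_2,\tau_0$.

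By Itô's formula, $u(x,t)$ is the expectation of the stopped value times $1+O(h)$. For $\eta\ll c_1$ the early stops are negligible. So $\chi$ has the form (31) on this whole domain, with an error holomorphic and periodic in $t$.

**The amplitude.** The eigenvalue $E(\theta)$ is continuous and piecewise analytic. By the Hellmann–Feynman formula, $E'(\theta)$ is the time average of $h^2\operatorname{Im}(\bar\psi\psi_x)$ at $x=\pi$. By (30), terms involving wells other than $j=0,1$ are $O(e^{-9/h})$. Their sum converges by the Gaussian decay of the heat kernel.

The two diagonal terms are equally small. The mean current of $\chi$ is $O(e^{-9/h})$ at $|x|=\pi+\frac12$, where $\phi_0>4.9$. Its derivative in $x$ is the mean of $-2\operatorname{Im}[\bar\chi(K-E)\chi]$.

As a function of real $t$, $(K-E)\chi$ is the heat evolution of $[H,\Pi]\psi+\Pi f$, which is $O(e^{-3.5/h})$. For $\pi\le|x|\le\pi+\frac12$ this evolution contributes a further factor $e^{-2.9/h}$, and $|\chi|\le e^{-3.9/h}$. Hence the mean current of $\chi$ is $O(e^{-9/h})$ at $x=\pm\pi$ too.

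Only the cross terms remain. They give

$$E'(\theta)=2\operatorname{Im}(e^{i\theta}A_\theta)+O(e^{-9/h}),\qquad A_\theta=\sqrt{\frac h{8\pi}}\int_0^T\frac{dt}T\,[\mathcal B(t)+O(h)]\,e^{-\Sigma(\pi,t)/h}, \tag{32}$$

where

$$\mathcal B=[\phi_x^*(\pi,t)-\phi_x(-\pi,t)]\,[w_x^*(\pi,t)\,w_x(-\pi,t)]^{1/2}=8\sqrt2+O(\epsilon).$$

Only the $O(h)$ term in $A_\theta$ depends on $\theta$. It is holomorphic and periodic for $|\operatorname{Im}t|<1$, so the contour may be moved through the instantons.

Duhamel's formula and (27) relate $E(\theta)$ to the exact evolution $U$ generated by (1):

$$\|U(t,0)\psi(0)-e^{-iE(\theta)t/h}\psi(t)\|\le|t|e^{-\Lambda/h}. \tag{33}$$

We have proved the following.

**Theorem.** *Given $a,\mathcal O,\kappa,\Lambda$, there are $\epsilon_0,h_0>0$ with this property. For every $0\le\epsilon\le\epsilon_0$ and $h\le h_0$ there is a set of frequencies of measure at most $h^\Lambda$ such that (31)–(33) hold, uniformly in $\theta$, for all $\Omega\in\mathcal O$ that satisfy (3) and lie outside this set.*

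The truncation used to define $E(\theta)$ has no effect at this accuracy. By (31), $\psi(0)$ is within $O(\sqrt h)$ of a Bloch sum of Gaussian packets on the periodic orbit. By (33), the exact quasi-energy distribution of that sum has weight $1-O(h)$ within $e^{-\Lambda/2h}$ of $E(\theta)$, modulo $h\Omega$. This interval is exponentially shorter than the tunneling scale.

**The zone for a harmonic force.** By (11), the function $(\Sigma(\pi,t)-S_R)/(iS_I)$ equals $\pm\sin\Omega t+O(F)$, and its critical values are exactly $\pm1$. It can therefore be written as $\pm\sin\vartheta$, with $\vartheta=\Omega t+O(F)$ holomorphic. Change to this variable in (32), and bound the correction to the constant amplitude by stationary phase. Integration in $\theta$ gives

$$E(\theta)=\bar E-8\sqrt{\frac h\pi}\,e^{-S_R/h}\Big[J_0\Big(\frac{S_I}h\Big)\cos\theta+O\Big(\frac{F+h}{\sqrt{1+S_I/h}}\Big)\Big]. \tag{34}$$

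This is the precise form of (2). For fixed $F>0$, and with $S_I/h$ kept away from the zeros of $J_0$, it implies

$$-h\ln\Delta E\ \longrightarrow\ S_R=8+\sigma(\Omega)F^2+O(F^3).$$

By Fubini's theorem, for almost every $\Omega$ satisfying (3) the values of $1/h$ excluded by the Theorem have finite total measure.

## V. Conclusion

We obtained the ground quasi-energy zone of a non-integrable driven system, with controlled error, at a perturbation strength independent of Planck's constant. Formula (34) reduces to the static result at $F=0$. For $F=O(h)$ it gives the Bessel factor of [4], with its argument multiplied by the form factor $1/\cos(\pi\Omega/2)$ found in [6]. At fixed $F$ it also determines the change of the tunneling exponent.

For a harmonic force this change has no term linear in $F$. By (13), the zone narrows exponentially for admissible $\Omega<1$. Near the frequency of the well $\sigma\simeq\frac14(1-\Omega)^{-3}$, so just above it the envelope of the width grows exponentially. The general widening proposed in [2] for arbitrary periodic forcing therefore fails for weak harmonic forcing.

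The theorem does not cover delta kicks, strong driving, or the excluded resonant frequencies, and we have not estimated $\epsilon_0$ numerically. It is thus consistent with the enhancement found in those regimes [9–11].

## References

1. E. M. Harrell, Ann. Phys. **119**, 351 (1979); B. Simon, Ann. Phys. **158**, 415 (1984).
2. V. I. Kuvshinov, A. V. Kuzmin and R. G. Shulyakovsky, arXiv:nlin/0305028.
3. V. I. Kuvshinov, A. V. Kuzmin and V. A. Piatrou, arXiv:0801.1886; arXiv:1002.2875.
4. D. H. Dunlap and V. M. Kenkre, Phys. Rev. B **34**, 3625 (1986); M. Holthaus, Phys. Rev. Lett. **69**, 351 (1992).
5. B. I. Ivlev and V. I. Mel'nikov, Phys. Rev. Lett. **55**, 1614 (1985).
6. M. Houzet and L. I. Glazman, Phys. Rev. Lett. **125**, 267701 (2020); A. Burshtein, R. Kuzmin, V. E. Manucharyan and M. Goldstein, Phys. Rev. Lett. **126**, 137701 (2021).
7. M. Wilkinson, Physica D **21**, 341 (1986).
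8. J. M. Greene and I. C. Percival, Physica D **3**, 530 (1981).
9. O. Brodier, P. Schlagheck and D. Ullmo, Ann. Phys. **300**, 88 (2002).
10. Y. Hanada, K. S. Ikeda and A. Shudo, arXiv:2402.10219.
11. J. Cohen, A. Petrescu, R. Shillito and A. Blais, arXiv:2207.09361.
12. A. Shudo, arXiv:2604.12926.
13. G. Popov, Ann. Henri Poincaré **1**, 249 (2000).
14. L. H. Eliasson, B. Fayad and R. Krikorian, Regul. Chaotic Dyn. **18**, 801 (2013).
15. S. Gomes and A. Hassell, arXiv:1811.11346.
16. T. Paul and A. Uribe, Ann. Inst. H. Poincaré Phys. Théor. **59**, 357 (1993).
17. J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).
18. H. Doss, Commun. Math. Phys. **73**, 247 (1980).
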